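\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amssymb, hyperref}
\newtheoremstyle{dotless}{}{}{\itshape}{}{\bfseries}{}{ }{}
\theoremstyle{dotless}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\begin{document}

\title{Extremal sieved intervals, by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Granville proved that infinitely many Siegel zeros would force the upper and lower bounds of the linear sieve to be attained by intervals. We give a short, direct proof, which also yields every value between the two bounds. It rests on Mertens' estimates and the textbook inequalities for $\zeta'/\zeta$ and $L'/L$. It uses no sieve bound, no form of the prime number theorem, and nothing from the recent proofs that Siegel zeros do not exist.
\end{abstract}

\maketitle

\section{The problem and its background}

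How many, and how few, of the integers in an interval of length $y$ can survive sieving by the primes up to $z$? Write $P(z):=\prod_{p\leq z}p$ and
\[
S(x,y,z):=\#\{n\in(x,x+y]:\ (n,P(z))=1\}.
\]
As $x$ varies this has mean $G(z)y$, where $G(z):=\prod_{p\leq z}(1-1/p)$. If $y=z^v$ with $v$ fixed, the linear sieve of Jurkat and Richert \cite{JR} confines it to the range
\begin{equation}\label{eq:JR}
(f(v)+o(1))G(z)y\leq S(x,y,z)\leq (F(v)+o(1))G(z)y.
\end{equation}
Here $f$ and $F$ are the continuous functions with $uF(u)=2e^\gamma$ and $f(u)=0$ for $0<u\leq 2$, and
\begin{equation}\label{eq:fF}
uF(u)=2e^\gamma+\int_1^{u-1}f(t)\,dt,\qquad uf(u)=\int_1^{u-1}F(t)\,dt\qquad\text{for } u\geq 2.
\end{equation}
As is well known, $f<F$.\footnote{For $u\geq1$ one has $u(F(u)-f(u))=2e^\gamma\rho(u-1)$, where $\rho>0$ is Dickman's function: both sides equal $2e^\gamma$ on $[1,2]$, and both satisfy $(u-1)w'(u)=-w(u-1)$ for $u>2$.}

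Selberg \cite{Se1} and Iwaniec \cite{Iw} showed that $f$ and $F$ are optimal for general sifting problems of dimension one, the extremal sets being those on which Liouville's function $\lambda$ has a prescribed sign. Selberg \cite{Se2} asked whether intervals might behave differently. The main result of Granville's paper \cite{Gr1} (Corollary 1 there) is that Siegel zeros would prevent this.

\begin{cor}[Granville]\label{cor:main}
Suppose that there are infinitely many Siegel zeros, and fix $v>1$. Then one can find arbitrarily large $x,X,y,z$, with $y=z^v$, for which
\[
S(x,y,z)=(F(v)+o(1))G(z)y\quad\text{and}\quad S(X,y,z)=(f(v)+o(1))G(z)y.
\]
\end{cor}

As in \cite{Gr1}, the hypothesis means that there is a sequence of primitive real characters $\chi$ mod $q$, with $q\geq3$, and zeros $\beta\in(0,1)$ of $L(s,\chi)$, along which $(1-\beta)\log q\to0$. We will prove a little more.

\begin{prop}\label{prop:all}
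Along such a sequence, choose $z$ in any way so that
\begin{equation}\label{eq:z}
\log q=o(\log z)\quad\text{and}\quad (1-\beta)\log z=o(1).
\end{equation}
Fix $v\geq1$ and $c\in[f(v),F(v)]$, and let $y=z^v$. Then there are integers $x>y$ with
\[
S(x,y,z)=(c+o(1))G(z)y.
\]
\end{prop}

Corollary \ref{cor:main} follows on taking $\log z=\sqrt{(\log q)/(1-\beta)}$, with $c=F(v)$ and then $c=f(v)$. Since $v=1$ is allowed, we also recover Corollary 3 of \cite{Gr1} at once. (A set is \emph{admissible} if it misses a residue class modulo every prime.)

\begin{cor}[Granville]\label{cor:adm}
If there are infinitely many Siegel zeros then, for a sequence of $y\to\infty$, the interval $[0,y]$ contains an admissible set of $\sim 2y/\log y$ integers.
\end{cor}

Siebert \cite{Si} had proved a result like Corollary \ref{cor:main} for sieving arithmetic progressions. The proof in \cite{Gr1} obtains an asymptotic for the number of unsieved integers in \emph{each} reduced class mod $q$. It starts from the count of primes in progressions that lies behind Linnik's theorem \cite[Chapter 18]{IK}, and hence from a log-free zero density estimate and the Deuring--Heilbronn phenomenon. This count is extended by induction to products of $k$ primes, and the argument also calls on Siegel's theorem, the Selberg--Iwaniec examples and \eqref{eq:JR}.

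Our observation is that no individual progression need be understood, because a maximum or a minimum can be bounded by an average. We average over all the progressions $a+q,a+2q,\dots,a+\lfloor y\rfloor q$ for which $\chi(a)$ has a given sign, with weight $1/a$. Averaging over the class of $a$ removes every non-principal character but $\chi$, and with them the need for Linnik's machinery. Averaging over the size of $a$ leaves only sums of reciprocals, for which Mertens' estimates suffice. Finally, $S(x,y,z)$ moves in steps of at most $1$, which makes \eqref{eq:JR} unnecessary.

There is now another route to Corollary \ref{cor:main}. OpenAI \cite{OAI} has recently shown that Siegel zeros do not exist, so that the statements above hold vacuously; simplified proofs have been given by Kerr \cite{Ke}, Guo \cite{Gu} and Granville \cite{Gr2}, among others. These show that the primes with $\chi(p)=1$ cannot be as scarce as Lemma \ref{lem:split} below requires. To do so they need auxiliary polynomials in several variables, Frobenius congruences, a non-vanishing theorem and height estimates. We go from that lemma to the intervals by partial summation and the Chinese Remainder Theorem.

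Several of the ingredients are borrowed. Lemma \ref{lem:split} is standard: see \cite{HB} and \cite[Proposition 3.5]{TT} for estimates of this kind, and \cite[Lemma 1]{Ke} for the present form. The passage from $\log=1*\Lambda$ to an integral delay equation is familiar from Wirsing \cite{Wi} and Granville and Soundararajan \cite{GS}. The change of variable that turns a progression into an interval is the one in \cite{Gr1} (see also \cite{BFT,Fo}), though we treat the primes dividing $q$ by averaging rather than greedily. Counting a family of progressions in two ways is in the spirit of Maier's matrix method \cite{Ma}, and logarithmic weights appear in the elementary proof of Linnik's theorem in \cite{MMT}.

\section{Exceptional characters}

From now on $\chi,q,\beta$ and $z$ are as in Proposition \ref{prop:all}, and all limits are taken along the sequence. By \eqref{eq:z} we have $z\to\infty$ and $q=z^{o(1)}$; in particular we may assume that $q<z$.

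We quote two classical facts. The first is Mertens' pair of estimates
\[
\sum_{p\leq w}\frac{\log p}{p}=\log w+O(1)\quad\text{and}\quad G(w)\sim\frac{e^{-\gamma}}{\log w}.
\]
The second \cite[Chapters 13 and 14]{Da} is that, for $1<\sigma\leq2$,
\begin{equation}\label{eq:Dav}
-\frac{\zeta'}{\zeta}(\sigma)\leq\frac1{\sigma-1}+O(1)\quad\text{and}\quad
-\frac{L'}{L}(\sigma,\chi)\leq-\frac1{\sigma-\beta}+O(\log q),
\end{equation}
with absolute implied constants.\footnote{The latter is the partial fraction bound $-\frac{L'}{L}(\sigma,\chi)\leq O(\log q)-\sum_{\varrho}\operatorname{Re}\frac1{\sigma-\varrho}$, summed over the non-trivial zeros $\varrho$. Every term of the sum is positive, and we keep only $\varrho=\beta$.}

\begin{lemma}\label{lem:split}
For each fixed $U\geq1$ we have
\[
\sum_{\substack{p\leq z^U\\ \chi(p)=1}}\frac{\log p}{p}=o(\log z).
\]
\end{lemma}

\begin{proof}
Add the inequalities \eqref{eq:Dav} with $\sigma=1+1/\log z$ to get
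\begin{align*}
\sum_{n\geq1}\frac{(1+\chi(n))\Lambda(n)}{n^\sigma}
&\leq\frac{1-\beta}{(\sigma-1)(\sigma-\beta)}+O(\log q)\\
&\leq(1-\beta)(\log z)^2+O(\log q),
\end{align*}
which is $o(\log z)$ by \eqref{eq:z}. The terms on the left are non-negative, and $p^\sigma\leq e^Up$ when $p\leq z^U$.
\end{proof}

Call a positive integer \emph{rough} if it is coprime to $P(z)$. Since $q<z$, every rough integer lies in one of the two sets
\[
\mathcal R^\pm:=\{n\text{ rough}:\ \chi(n)=\mp1\},\quad\text{and we let}\quad
H^\pm(u):=\sum_{\substack{n\leq z^u\\ n\in\mathcal R^\pm}}\frac1n .
\]
The only rough integer $\leq z$ is $1$, so that $H^+=0$ and $H^-=1$ on $[0,1]$. Write $F^+:=F$ and $F^-:=f$.

\begin{theorem}\label{thm:H}
For each fixed integer $U\geq1$ we have, uniformly for $1\leq u\leq U$,
\[
H^\pm(u)=H^\pm(1)+\frac1{2e^\gamma}\int_1^uF^\pm(t)\,dt+o(1).
\]
\end{theorem}

\begin{proof}
Since $\log n=\sum_{md=n}\Lambda(d)$, we have
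\[
\sum_{\substack{n\leq z^u\\ n\in\mathcal R^\pm}}\frac{\log n}{n}
=\sum_{\substack{m\leq z^u\\ m\text{ rough}}}\frac1m\sum_{\substack{d\leq z^u/m\\ md\in\mathcal R^\pm}}\frac{\Lambda(d)}{d}.
\]
In the inner sum the higher prime powers contribute $O(1)$, and the primes with $\chi(p)=1$ contribute $o(\log z)$ by Lemma \ref{lem:split}. A prime with $\chi(p)=-1$ occurs exactly when $m\in\mathcal R^\mp$ and $z<p\leq z^u/m$. For such $m$ these primes contribute $\max\{0,\log(z^{u-1}/m)\}+o(\log z)$, by Mertens' estimate and Lemma \ref{lem:split}. The errors are uniform in $m$ and $u$, and the sum of $1/m$ over rough $m\leq z^U$ is at most $G(z)/G(z^U)\ll_U1$. Dividing by $\log z$, we obtain
\[
\int_1^ut\,dH^\pm(t)
=\sum_{\substack{m\leq z^{u-1}\\ m\in\mathcal R^\mp}}\frac1m\Big(u-1-\frac{\log m}{\log z}\Big)+E(u)
=\int_1^uH^\mp(t-1)\,dt+E(u),
\]
where $E(1)=0$ and $E(u)=o(1)$ uniformly on $[1,U]$. Now
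$\int_1^u t^{-1}dE(t)=E(u)/u+\int_1^uE(t)t^{-2}\,dt=o(1)$, and so
\begin{equation}\label{eq:delay}
H^\pm(u)=H^\pm(1)+\int_1^u\frac{H^\mp(t-1)}{t}\,dt+o(1).
\end{equation}

It remains to see that $H^\mp(t-1)=tF^\pm(t)/(2e^\gamma)+o(1)$ uniformly for $1\leq t\leq U$. For $1\leq t\leq2$ this holds with no error term, which proves the theorem when $U\leq2$. For $2\leq t\leq U$ it follows from \eqref{eq:fF} and the theorem for $U-1$, and so we are done by induction on $U$.
\end{proof}

(With $\lambda$ in place of $\chi$ the conclusion of Lemma \ref{lem:split} is trivial, and the same lines prove the logarithmically weighted form of the Selberg--Iwaniec examples.)

\section{From progressions to intervals}

For an integer $a$, let
\[
T(a):=\#\{1\leq j\leq y:\ (a+jq,P(z))=1\}.
\]
Let $S_{\min}$ and $S_{\max}$ be the least and greatest values of $S(x,y,z)$ over all integers $x$. The next lemma uses only that $q\leq z$.

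\begin{lemma}\label{lem:CRT}
If $(a,q)=1$ then $S_{\min}\leq\frac{\phi(q)}{q}\,T(a)\leq S_{\max}$.
\end{lemma}

\begin{proof}
Write $P(z)=rQ$, where $r$ is the product of the primes dividing $q$, so that $(q,Q)=1$. The congruence $qx\equiv a\pmod Q$ has $r$ solutions $x$ mod $P(z)$, one in each class mod $r$. Fix $j$. For each solution, $x+j$ is coprime to $Q$ if and only if $a+jq$ is; and as $(a+jq,r)=1$, this happens if and only if $(a+jq,P(z))=1$. Moreover $x+j$ is coprime to $r$ for a proportion $\phi(r)/r=\phi(q)/q$ of the solutions. Summing over $1\leq j\leq y$, we see that $\frac{\phi(q)}qT(a)$ is the mean of $S(x,y,z)$ over the solutions $x$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:all}]
Fix $\delta>0$ and a sign, and put $A=z^{v+\delta}$ and $B=z^{v+2\delta}$, so that $qy/A=qz^{-\delta}=o(1)$. We average Lemma \ref{lem:CRT} over the $a\in(A,B]$ with $\chi(a)=\mp1$, giving $a$ the weight $1/a$. These $a$ fill $\phi(q)/2$ classes mod $q$, so their total weight is
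\begin{equation}\label{eq:weight}
\frac{\phi(q)}2\bigg(\frac{\log(B/A)}{q}+O\Big(\frac1A\Big)\bigg)\sim\frac{\phi(q)}{2q}\,\delta\log z.
\end{equation}
Since $\chi(a+jq)=\chi(a)$, we also have
\begin{equation}\label{eq:count}
\begin{split}
\sum_{\substack{A<a\leq B\\ \chi(a)=\mp1}}\frac{T(a)}a
&=\sum_{1\leq j\leq y}\ \sum_{\substack{A<a\leq B\\ a+jq\in\mathcal R^\pm}}\frac1a
=\lfloor y\rfloor\bigg(\sum_{\substack{A<n\leq B\\ n\in\mathcal R^\pm}}\frac1n+O\Big(\frac{qy}A\Big)\bigg)\\
&=y\bigg(\frac1{2e^\gamma}\int_{v+\delta}^{v+2\delta}F^\pm(t)\,dt+o(1)\bigg).
\end{split}
\end{equation}
In the second step we put $n=a+jq$: replacing $1/a$ by $1/n$ costs at most $\sum_{a>A}qy/a^2$, and moving the range of $n$ back to $(A,B]$ affects at most $2qy$ terms, each less than $1/A$. The third step is Theorem \ref{thm:H}.

Dividing \eqref{eq:count} by \eqref{eq:weight}, and using $G(z)\sim e^{-\gamma}/\log z$, we deduce from Lemma \ref{lem:CRT} that, for either sign,
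\[
S_{\min}\leq\bigg(\frac1\delta\int_{v+\delta}^{v+2\delta}F^\pm(t)\,dt+o(1)\bigg)G(z)y\leq S_{\max}.
\]
As $\delta>0$ is arbitrary and $f$ and $F$ are continuous, it follows that
\[
\limsup\frac{S_{\min}}{G(z)y}\leq f(v)\leq c\leq F(v)\leq\liminf\frac{S_{\max}}{G(z)y}.
\]
Now $|S(x+1,y,z)-S(x,y,z)|\leq1$, so $S(x,y,z)$ takes every integer value in $[S_{\min},S_{\max}]$ as $x$ runs over the integers. Since $G(z)y\to\infty$, one of these values is $(c+o(1))G(z)y$. Adding a multiple of $P(z)$ to $x$ makes $x$ as large as we wish without changing $S(x,y,z)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:adm}]
Proposition \ref{prop:all}, with $v=1$ and $c=F(1)=2e^\gamma$, gives an integer $x$ for which the set $\{1\leq j\leq y:\ (x+j,P(y))=1\}$ has $\sim2e^\gamma G(y)y\sim2y/\log y$ elements. This set misses the class $-x$ mod $p$ if $p\leq y$, and the class $0$ mod $p$ if $p>y$.
\end{proof}

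The averaging bypasses the asymptotics for individual progressions in \cite[Theorem 2.1]{Gr1} and does not reprove them. Nor have we considered the separate results in \cite{Gr1} on secondary terms and prime gaps, which depend on the rate at which $\beta\to1$.

\end{document}
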